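# A short proof of the Lauteri–Luckhaus theorem on grain boundary energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauteri and Luckhaus proved that planar dislocation configurations with energy of the order of the lattice spacing converge to rotation fields that change only by jumps, and that a small jump of size $\alpha$ costs energy of order $\alpha|\log\alpha|$ per unit length. We give a short proof. Two pigeonhole arguments show that geometric rigidity survives in a disc of radius $e^{CK}$ with energy at most $K^2$, in lattice units. A Delaunay tessellation then assembles the local rotations into a polygonal polycrystal. The only input from elasticity is the Friesecke–James–Müller estimate for gradients.

## 1. Introduction

### The model

We write $B(a,r)$ for an open disc, $B_t(G)$ for the open $t$-neighbourhood of a set, and $R_\theta$ for the rotation by $\theta$. Matrices carry the Frobenius norm, and $\operatorname{Curl}A=\partial_1(Ae_2)-\partial_2(Ae_1)$. The material parameters $\tau,\lambda>0$ are fixed, and constants $C$ depend only on them.

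Let $U\subset\mathbb R^2$ be bounded and open, and let $\varepsilon>0$. Following [LL], a pair $(A,S)$ is *admissible* if:

- $A\in L^1_{\rm loc}(U;\mathbb R^{2\times2})$, and $S\subset\overline U$ is a compact set containing $\operatorname{spt}\operatorname{Curl}A$;
- in $U\setminus B_{\lambda\varepsilon}(\operatorname{spt}\operatorname{Curl}A)$ the field $A$ is square integrable, and its circulation along each simple closed Lipschitz curve is either zero or of norm at least $\tau\varepsilon$.

The *core* is $N=B_{\lambda\varepsilon}(S)$, and the energy is
$$\mathcal F_\varepsilon(A,S)=\frac1\tau\int_{U\setminus N}\operatorname{dist}^2(A,SO(2))\,dx+\frac{|N|}{\lambda^2}.$$

A *microrotation* is a field $A\in BV(U;SO(2))$ whose derivative has only a jump part. We write $J_A$ for its jump set and $[A]=A^+-A^-$ for its jump. Put
$$\Phi(t)=t\log(8/t)\quad(0<t\le2\sqrt2),\qquad\Phi(0)=0.$$
Then $\Phi$ is increasing, $\Phi(t)/t$ is decreasing, and $\Phi(t)\ge t\max\{1,|\log t|\}$.

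**Theorem 1 (compactness and structure).** Let $\varepsilon_j\to0$, and let $(A_j,S_j)$ be admissible pairs with cores $N_j$ and $\sup_j\mathcal F_{\varepsilon_j}(A_j,S_j)/\varepsilon_j<\infty$. Along a subsequence, the measures
$$\mu_j=\varepsilon_j^{-1}\big(\operatorname{dist}^2(A_j,SO(2))\,1_{U\setminus N_j}+1_{U\cap N_j}\big)\,dx$$
converge weakly* to a measure $\mu$, the fields $A_j1_{U\setminus N_j}$ converge strongly in $L^2(U)$ to a microrotation $A$, and
$$\Phi(|[A]|)\,\mathcal H^1\llcorner J_A\le C\mu. \tag{1}$$
Moreover, if $B(p,3r)\subset U$ and $m=\mu(B(p,3r))$, there is $r'\in[r,2r]$ with
$$|\operatorname{Curl}A\,(B(p,r'))|\le\frac{Cm}{\log(2+r/m)}, \tag{2}$$
where the right side is zero if $m=0$.

Now let $U=\Omega=(-L,L)^2$, $0<\ell<L$ and $0<\alpha\le1$. Let $\mathcal P_\varepsilon(\ell)$ be the class of admissible pairs such that $S\subset\{|x_1|\le L-\ell\}$, $A=R_\alpha$ for $x_1<-L+\ell$, and $A=R_{-\alpha}$ for $x_1>L-\ell$.

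**Theorem 2 (Read–Shockley law).** The infimum $m_\varepsilon$ of $\mathcal F_\varepsilon$ over $\mathcal P_\varepsilon(\ell)$ satisfies
$$C^{-1}L\alpha(1+|\log\alpha|)\le\liminf_{\varepsilon\to0}\frac{m_\varepsilon}\varepsilon\le\limsup_{\varepsilon\to0}\frac{m_\varepsilon}\varepsilon\le CL\alpha(1+|\log\alpha|).$$

Dependence of $C$ on the material parameters is unavoidable: a straight cut along $x_1=0$ costs $4L\varepsilon/\lambda+\pi\varepsilon^2$.

### Previous work

The scaling $\alpha|\log\alpha|$ was predicted by Read and Shockley [RS]. Theorems 1 and 2 are due to Lauteri and Luckhaus [LL], who state compactness for a modified sequence of comparable energy. We recover that formulation in Section 7. Inequality (2) is their density estimate [LL, Theorem 2] as established in the last display of its proof. (The printed statement has $B(p,r)$ in place of $B(p,3r)$ in the numerator, and leaves the inclusion $B(p,3r)\subset U$ implicit.)

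Fortuna, Garroni and Spadaro [FGS] obtained compactness for the unmodified sequence and a full $\Gamma$-limit, for lattice-valued circulations. They rely on the logarithmic estimate of [LL]. Scardia and Tolotti [ST] simplified the upper bound and extended it to all Bravais lattices. Corica and Spadaro [CoSp] gave an abstract version of the logarithmic estimate and applied it to two wells, following the strategy of [LL].

To my knowledge, that strategy is the only previously known route to the lower bound. It consists of:

- a Whitney-type truncation and a regularisation of the curl;
- a harmonic replacement;
- a foliation lemma, proved with pruned trees of coverings;
- an iterated ball construction that reduces the Burgers vector mass at each step;
- a differentiation lemma for vector measures;
- the critical rigidity estimate for incompatible fields [MSZ].

### What is new

The contribution is a proof that needs none of these six steps. It rests on two statements at fixed $\varepsilon$, which appear to be new. In units of the core radius, and for each integer $K\ge1$, they say the following.

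1. **Local rigidity (Proposition 5).** In a disc of radius $r\ge e^{CK}$ with energy at most $K^2$, the field is on average within $CK/r$ of one rotation. This is the bound one would have without dislocations.
2. **Polygonal approximation (Proposition 6).** A field with energy $E$ is close to a rotation field that is constant on the cells of a polygonal partition with about $E/K^2$ edges. Each edge is either shorter than $e^{CK}$ or satisfies length $\times$ jump $\le CK$.

So the long edges carry total variation at most $CE/K$, while the short edges have total length at most $e^{CK}E$. The logarithm comes from taking $K$ proportional to $|\log\alpha|$. Quantization is used only once, on round circles outside the core.

Some ingredients have precedents. Merging discs to find empty annuli goes back to Jerrard [J] and Sandier [S], and was adapted to dislocations in [DGP]. Deleting neutral clusters appears in Ginster [G]. Detecting the absence of a diffuse derivative by composition with test functions is an idea of Ambrosio [A] and Alberti–Mantegazza [AM].

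### Results used without proof

**Geometric rigidity** ([FJM, Theorem 3.1] for $p=2$; [CS, Section 2.4] in general). Let $D\subset\mathbb R^2$ be a bounded connected Lipschitz domain and $1<p<\infty$. For each $u\in W^{1,p}(D;\mathbb R^2)$ there is $Q\in SO(2)$ with
$$\|\nabla u-Q\|_{L^p(D)}\le C(D,p)\,\|\operatorname{dist}(\nabla u,SO(2))\|_{L^p(D)}. \tag{3}$$

**Delaunay tessellation** [SW, Section 10.2]. Let $X\subset\mathbb R^2$ be locally finite, with $d=\operatorname{dist}(\cdot,X)$ bounded. If $z$ has at least three nearest points in $X$, let $P_z$ be their convex hull, so that $P_z\subset\overline B(z,d(z))$. These polygons form a locally finite edge-to-edge tiling of the plane.

We also use Vitali's covering lemma, the bound $3n$ on the number of edges of a simple planar graph with $n$ vertices, and basic $BV$ theory: compactness, lower semicontinuity, the chain rule and slicing [AFP, Chapter 3].

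## 2. Two consequences of rigidity

For a matrix field $A$ write
$$E_A(G)=\int_G\operatorname{dist}^2(A,SO(2))\,dx.$$
Since $SO(2)$ has diameter less than $3$,
$$|M-Q|\le\operatorname{dist}(M,SO(2))+3\qquad(M\in\mathbb R^{2\times2},\ Q\in SO(2)). \tag{4}$$
Let $g(x)=(-x_2,x_1)/(2\pi|x|^2)$, whose curl is the Dirac mass at $0$. Let $T(a,r)=\{r<|x-a|<2r\}$. A curl-free field $A\in L^2(T(a,r))$ has the same circulation $b\in\mathbb R^2$ on almost all circles centred at $a$, and $A-b\otimes g(\cdot-a)$ is a gradient.

The first lemma is an elementary, subcritical version of the estimate in [MSZ].

**Lemma 3.** Let $B$ be a disc of radius $r$, and let $A\in L^2(B)$ have $\operatorname{Curl}A\in L^1(B)$. There is $Q\in SO(2)$ with
$$\int_B|A-Q|\le Cr\big(E_A(B)^{1/2}+\|\operatorname{Curl}A\|_{L^1(B)}\big).$$

*Proof.* Scale to $r=1$, and put $Z(x)=\int_B\operatorname{Curl}A(y)\otimes g(x-y)\,dy$. Since $g\in L^{3/2}_{\rm loc}$, we have $\|Z\|_{L^{3/2}(B)}\le C\|\operatorname{Curl}A\|_{L^1(B)}$. The field $A-Z$ is curl-free in $B$, hence a gradient. Apply (3) to it with $p=3/2$ and use Hölder's inequality. ∎

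**Lemma 4 (filling a disc).** Let $A\in L^2(T)$ be curl-free in $T=T(a,r)$, with circulation $b$. Then $|b|^2\le C_0E_A(T)$. Moreover, there is a field $A'$ on $B(a,2r)$, equal to $A$ near $\partial B(a,2r)$, with
$$E_{A'}(B(a,2r))\le C_0E_A(T),\qquad\|\operatorname{Curl}A'\|_{L^1(B(a,2r))}=|b|.$$
The constant $C_0$ is absolute.

*Proof.* Scale to $a=0$, $r=1$. Cover $T$ by two overlapping sectors of angle $3\pi/2$. On each of them $A$ is a gradient. Applying (3) on both and comparing the two rotations on the overlap gives $Q\in SO(2)$ with $\|A-Q\|_{L^2(T)}^2\le CE_A(T)$. The field $A-Q$ also has circulation $b$, so $|b|\le\int_T|A-Q|\le CE_A(T)^{1/2}$.

Write $A=Q+b\otimes g+\nabla u$ with $\int_Tu=0$. By Poincaré's inequality, $\|u\|_{H^1(T)}^2\le CE_A(T)$. Fix a smooth radial function $\chi$, nondecreasing in $|x|$, equal to $0$ near $\overline B(0,1)$ and to $1$ near $\partial B(0,2)$. Set
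$$A'=Q+\chi\,b\otimes g+\nabla(\chi u).$$
Then $\|A'-Q\|_{L^2}^2\le CE_A(T)$, and $\operatorname{Curl}A'=b\,\partial_r\chi/(2\pi|x|)$ has $L^1$ norm $|b|$. ∎

## 3. Local rigidity in the presence of dislocations

It is convenient to set the field equal to zero on the core. Since $\operatorname{dist}^2(0,SO(2))=2$, the measure $E_A$ then accounts for both parts of the energy.

Put $\beta=\tau/\lambda$. Call $A\in L^2(U)$ a *$\delta$-field* if there is a compact set $S$ such that, with $N=B_\delta(S)$:

- $A=0$ on $U\cap N$, and $\operatorname{Curl}A=0$ in $U\setminus\overline N$;
- on each annulus $T(a,r)\subset U\setminus\overline N$, the circulation is zero or has norm at least $\beta\delta$.

If $(A,S)$ is admissible, then $A1_{U\setminus N}$ is a $\lambda\varepsilon$-field. If $A$ is a $\delta$-field, then $x\mapsto A(\delta x)$ is a $1$-field.

**Proposition 5.** There is $\Lambda\ge2$, depending only on $\beta$, with the following property. Let $K\ge1$ be an integer and $r\ge\Lambda^K$. If $A$ is a $1$-field in $B(x_0,3r)$ with $E_A(B(x_0,3r))\le K^2$, then for some $Q\in SO(2)$,
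$$\int_{B(x_0,r)}|A-Q|\le CKr.$$

*Proof.* Write $B$, $2B$, $3B$ for the discs of radii $r$, $2r$, $3r$ about $x_0$. Put
$$\eta=\min\{1,\beta^2/(2C_0)\},\qquad\rho=16^K,\qquad S_0=S\cap B(x_0,2r+1).$$
All auxiliary discs below have centres in $S_0$ and radii at most $C^K$, with $C$ independent of $\Lambda$. So they lie in $3B$ if $\Lambda$ is large. Call $a\in S_0$ *light* if $E_A(B(a,\rho))\le\eta K$, and *heavy* otherwise.

*Step 1: removing the light points.* Let $a$ be light. Among the $K$ annuli $\{t<|x-a|<16t\}$, $t=1,16,\dots,16^{K-1}$, one has energy at most $\eta$. Denote its inner radius by $t_a$. A unit disc centred on $S$ has energy $2\pi>\eta$, so
$$S\cap\{2t_a\le|x-a|\le15t_a\}=\emptyset. \tag{5}$$
Hence $T(a,3t_a)$ misses $\overline N$. By Lemma 4 its circulation satisfies $|b|^2\le C_0\eta<\beta^2$, and therefore $b=0$.

Select a maximal disjoint family from the discs $B(a,6t_a)$, $a$ light, going through the radii in decreasing order. Each selected disc has energy at least $2\pi$, so there are at most $K^2$ of them. Every light point $a'$ satisfies $|a'-a|<12t_a$ for some selected centre $a$. By (5), in fact $|a'-a|<2t_a$, so $\overline B(a',1)\subset B(a,3t_a)$.

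Fill each selected disc by Lemma 4. The resulting field $A'$ is curl-free in these discs, and $E_{A'}(3B)\le CK^2$. In $2B$, its curl is supported within distance $1$ of the heavy points.

*Step 2: surrounding the heavy points.* Call a set $t$-separated if its points have mutual distances at least $t$. Let $X_0$ be a maximal $2\rho$-separated set of heavy points. The discs $B(a,\rho)$, $a\in X_0$, are disjoint, so
$$n:=\#X_0\le K/\eta.$$
Put $\rho_k=3\cdot5^k\rho$. For $0\le k<n+K$, let $X_{k+1}$ be a maximal $4\rho_k$-separated subset of $X_k$. The sets
$$H_k=\bigcup_{a\in X_k}B(a,\rho_k)$$
increase with $k$, and $A'$ is curl-free in $2B\setminus\overline{H_0}$.

The set $X_k$ can shrink at most $n$ times, so $X_{k+1}=X_k$ for at least $K$ values of $k<n+K$. The layers $H_{k+1}\setminus H_k$ are disjoint. Hence one of these values satisfies
$$E_{A'}(H_{k+1}\setminus H_k)\le CK^2/K=CK.$$
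Fix this $k$. The discs $B(a,2\rho_k)$, $a\in X_k$, are disjoint, and the annuli $T(a,\rho_k)$ lie in $H_{k+1}\setminus\overline{H_k}$.

Keep only those discs $B(a,2\rho_k)$ that meet $B$. For large $\Lambda$ they lie in $2B$, so $A'$ is curl-free on their annuli, with circulations $b_a$. Fill these discs by Lemma 4. The resulting field $A''$ has $E_{A''}(B)\le CK^2$ and
$$\|\operatorname{Curl}A''\|_{L^1(B)}\le\sum_a|b_a|\le\Big(n\sum_a|b_a|^2\Big)^{1/2}\le(n\cdot CK)^{1/2}\le CK.$$

*Step 3: conclusion.* Lemma 3 gives $Q$ with $\int_B|A''-Q|\le CKr$. The union $D$ of all filled discs has area at most $\pi(K^2+n)\rho_{n+K}^2\le C^K$. This is at most $r$ if $\Lambda$ is large. Outside $D$ we have $A=A''$, and by (4),
$$\int_{B\cap D}|A-Q|\le|B|^{1/2}E_A(B)^{1/2}+3|D|\le CKr.\qquad∎$$

## 4. Approximation by a polygonal polycrystal

**Proposition 6.** Let $A$ be a $\delta$-field in $U$ and $K\ge1$ an integer. Let $G$ be open and $s>0$, with $V:=B_{3s}(G)\subset U$. Put
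$$\mathcal E=E_A(V)+K^2\delta^2|V|/s^2.$$
There are a polygonal tiling of the plane and a map $w:G\to SO(2)$, constant on each tile, such that:

**(a)** at most $3\mathcal E/(K\delta)^2$ edges meet $G$;

**(b)** each such edge $e$, of length $|e|$, satisfies $|e|\le24\Lambda^K\delta$ or $|e|\,|[w]|\le CK\delta$;

**(c)** $\displaystyle\int_G|A-w|\le C(\mathcal E|V|)^{1/2}+C\Lambda^{2K}\mathcal E$.

*Proof.* Scale to $\delta=1$.

*Step 1: the vertices.* Consider discs $D$ with radius in $\{s,s/2,s/4,\dots\}$, and call such a disc *loaded* if $E_A(D\cap V)>K^2$. By absolute continuity of the integral, only finitely many radii occur among loaded discs. Select a maximal disjoint family of loaded discs, going through the radii in *increasing* order. It has at most $E_A(V)/K^2$ members.

Let $X$ consist of their centres together with the grid $s\mathbb Z^2$, and let $d=\operatorname{dist}(\cdot,X)$. Then $d<s$, and
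$$n:=\#\big(X\cap B_{2s}(G)\big)\le E_A(V)/K^2+|V|/s^2=\mathcal E/K^2.$$
We use the Delaunay tessellation of $X$. Its tiles have diameter less than $2s$, so the edges meeting $G$ form a planar graph on at most $n$ vertices. This proves (a).

A loaded disc $B(x,t)$ meets a selected disc of radius at most $t$, so $d(x)<2t$. For $x\notin X$, take the allowed radius $t\in(d(x)/4,d(x)/2]$. The disc $B(x,t)$ is then not loaded, and so
$$E_A\big(B(x,d(x)/4)\cap V\big)\le K^2. \tag{6}$$

*Step 2: local rotations.* Put $\rho=12\Lambda^K$ and $W=\{x\in B_{2s}(G):d(x)\ge\rho\}$. For $x\in W$, Proposition 5 and (6) give $Q_x\in SO(2)$ with
$$\int_{B(x,d(x)/12)}|A-Q_x|\le CKd(x). \tag{7}$$
If $x,y\in W$ and $|x-y|\le d(x)/24$, their two discs both contain $B(y,d(x)/24)$. Hence
$$|Q_x-Q_y|\le CK/d(x). \tag{8}$$
It follows that, for every segment $[x,y]\subset W$,
$$|Q_x-Q_y|\le CK\Big(\frac1{d(y)}+\int_{[x,y]}d^{-2}\,d\mathcal H^1\Big). \tag{9}$$
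Indeed, walk from $x$ to $y$, taking from each point $x'$ a step of length $d(x')/24$. Each full step contributes at least $1/(Cd(x'))$ to the integral, which pays for (8). The last, possibly shorter, step costs at most $CK/d(y)$.

On the tile $P_z$ define $w=Q_z$ if $z\in W$, and $w=\mathrm{Id}$ otherwise.

*Step 3: the jumps.* Let $e=[p,q]$ be the common edge of $P_z$ and $P_{z'}$. Suppose that $e$ meets $G$ and $|e|>2\rho$. Both $z$ and $z'$ are within distance $s$ of any point of $e\cap G$, so $[z,z']\subset B_s(G)$.

Both $p$ and $q$ are nearest points of $X$ to $z$ and to $z'$. The set of points with a given nearest point is convex, so $p$ and $q$ remain nearest points along $[z,z']$. Thus this segment lies on the perpendicular bisector of $e$, and on it
$$d^2=t^2+|e|^2/4,$$
where $t$ is the signed distance from the midpoint of $e$. In particular $[z,z']\subset W$, and (9) gives
$$|Q_z-Q_{z'}|\le CK\Big(\frac2{|e|}+\int_{\mathbb R}\frac{dt}{t^2+|e|^2/4}\Big)=\frac{CK(2+2\pi)}{|e|}.$$
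This proves (b).

*Step 4: the error.* Let $G'=\{y\in G:d(y)\ge2\rho\}$, and let $y\in G'$ lie in the interior of $P_z$. Since $d$ is $1$-Lipschitz and $|y-z|\le d(z)$, the point of $[y,z]$ at distance $t$ from $y$ satisfies
$$d\ge\max\{t,d(y)-t\}\ge\max\{t,d(y)/2\}.$$
So $[y,z]\subset W$, and (9) gives
$$|w(y)-Q_y|\le CK/d(y). \tag{10}$$

By Vitali's lemma, cover $G'$ by discs $D_i=B(x_i,d(x_i)/24)$, $x_i\in G'$, such that the concentric discs of one fifth the radius are disjoint. By (7), (8) and (10), $\int_{G'\cap D_i}|A-w|\le CKd(x_i)$. Summing,
$$\int_{G'}|A-w|\le CK\sum_id(x_i)\le CK\int_{B_s(G)}\frac{dx}{d(x)}.$$
On $B_s(G)$, the function $d$ is the distance to a set of $n$ points. Splitting into $\{d<t\}$ and $\{d\ge t\}$ bounds the last integral by $2\pi nt+|V|/t$. The choice $t=(|V|/n)^{1/2}$ gives $\int_{G'}|A-w|\le C(\mathcal E|V|)^{1/2}$.

Finally, $|G\setminus G'|\le4\pi\rho^2n$, so (4) gives
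$$\int_{G\setminus G'}|A-w|\le(\mathcal E|V|)^{1/2}+12\pi\rho^2n.$$
This proves (c). ∎

## 5. Proof of Theorem 1

Put $\delta_j=\lambda\varepsilon_j$ and $\hat A_j=A_j1_{U\setminus N_j}$. These are $\delta_j$-fields, and $E_{\hat A_j}\le2\varepsilon_j\mu_j$ as measures. Pass to a subsequence along which $\mu_j$ converges weakly* in $\mathbb R^2$ to a finite measure $\mu$.

Fix $K$, an open set $G\Subset U$, and $s>0$ with $V=B_{3s}(G)\subset U$. Proposition 6 gives maps $w_j$ and numbers $\mathcal E_j$, with
$$\limsup_j\mathcal E_j/\delta_j\le C\mu(\overline V).$$
By (c), $\hat A_j-w_j\to0$ in $L^1(G)$.

Let $\psi$ be a Lipschitz function on $\mathbb R^{2\times2}$, possibly vector valued, and put
$$\|\psi\|_K=\frac{\operatorname{Lip}\psi}K+\Lambda^K\max_{SO(2)}|\psi|.$$
By (b), each edge contributes at most $CK^2\delta_j\|\psi\|_K$ to the variation of $\psi(w_j)$. By (a),
$$|D(\psi(w_j))|(G)\le C\|\psi\|_K\,\mathcal E_j/\delta_j. \tag{11}$$

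**Compactness.** Taking $K=1$ and $\psi(M)=M$ shows that $(w_j)$ is bounded in $BV(G)$. Exhaust $U$ by such sets $G$. A diagonal subsequence of $(\hat A_j)$ then converges almost everywhere to a map $A:U\to SO(2)$. By (4),
$$|\hat A_j-A|\le\operatorname{dist}(\hat A_j,SO(2))+\min\{3,|\hat A_j-A|\},$$
so $\hat A_j\to A$ in $L^2(U)$.

Along this subsequence, $w_j\to A$ in $L^1(G)$ for every choice of $K$, $G$ and $s$. Use lower semicontinuity in (11), and then let $s\to0$. This gives $|D(\psi(A))|(G)\le C\|\psi\|_K\,\mu(\overline G)$. Shrinking $G$ to an arbitrary compact subset of $U$ and using inner regularity, we obtain
$$|D(\psi(A))|\le C\|\psi\|_K\,\mu\quad\text{as measures on }U,\text{ for all }K\ge1. \tag{12}$$
In particular $|DA|\le C\mu$, and $A\in BV(U;SO(2))$.

**Structure of the limit.** Let $\sigma_K=(2\Lambda)^{-K}$. For a matrix entry $M_{kl}$ take
$$\psi(M)=\sigma_K\exp(iM_{kl}/\sigma_K),\qquad\text{so that}\qquad\|\psi\|_K=\frac1K+2^{-K}\le\frac2K.$$
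Write $\widetilde D$ for the diffuse part of the derivative, that is, the absolutely continuous part plus the Cantor part. The function $t\mapsto\sigma_Ke^{it/\sigma_K}$ has derivative of modulus one. So the chain rule [AFP, Theorem 3.96] gives
$$|D(\psi(A))|=|\widetilde DA_{kl}|+|\psi(A^+)-\psi(A^-)|\,\mathcal H^1\llcorner J_A.$$
Where $|[A]|\le\sigma_K$, we have $|\psi(A^+)-\psi(A^-)|\ge\frac12|[A_{kl}]|$. Summing (12) over the four entries yields
$$|\widetilde DA|+|[A]|\,\mathcal H^1\llcorner\{x\in J_A:|[A]|\le\sigma_K\}\le\frac CK\,\mu. \tag{13}$$
Letting $K\to\infty$ gives $\widetilde DA=0$. Thus $A$ is a microrotation.

On the part of $J_A$ where $\sigma_{K+1}<|[A]|\le\sigma_K$, we have $\Phi(|[A]|)\le CK|[A]|$, so (1) holds there by (13), with a constant independent of $K$. Where $|[A]|>\sigma_1$, it follows from $|DA|\le C\mu$. These sets partition $J_A$, which proves (1).

**Slicing.** If $t\le\sum_it_i$ with $t,t_i\in[0,2\sqrt2]$, then $\Phi(t)\le\sum_i\Phi(t_i)$. This is clear if some $t_i\ge t$, and otherwise $\Phi(t_i)\ge t_i\Phi(t)/t$ for all $i$.

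Let $(\Gamma_t)$ be the horizontal segments of a rectangle in $U$, indexed by height, or the concentric circles of an annulus in $U$, indexed by radius. We apply $BV$ slicing [AFP, Section 3.11], in polar coordinates in the second case. For almost every $t$, the restriction of $A$ to $\Gamma_t$ is a pure jump function, with jumps of size $|[A]|$ at the points of $J_A\cap\Gamma_t$. Its essential oscillation $o(t)$ is at most the sum of these jumps. The coarea formula on $J_A$ and (1) therefore give
$$\int\Phi(o(t))\,dt\le\int\sum_{J_A\cap\Gamma_t}\Phi(|[A]|)\,dt\le C\mu\Big(\bigcup_t\Gamma_t\Big). \tag{14}$$

**The density estimate.** Apply (14) to the circles $\partial B(p,t)$, $r<t<2r$. For a set of radii $r'$ of positive measure, $o=o(r')$ satisfies $o\le\Phi(o)\le Cm/r$. If $o>0$, it follows that
$$\log(8/o)\ge\max\{1,\log(8r/(Cm))\}\ge C^{-1}\log(2+r/m).$$
So in all cases $ro\le Cm/\log(2+r/m)$. For almost every $r'$, the vector $\operatorname{Curl}A\,(B(p,r'))$ is the circulation of $A$ on $\partial B(p,r')$. Constant fields have zero circulation, so its norm is at most $2\pi r'o$. This proves (2). ∎

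## 6. Proof of Theorem 2

**Lower bound.** We may assume that the lower limit is finite. Choose $\varepsilon_j\to0$ and pairs in $\mathcal P_{\varepsilon_j}(\ell)$ whose rescaled energies converge to it, and apply Theorem 1. The limit $A$ equals $R_\alpha$ and $R_{-\alpha}$ on the two lateral strips. Its oscillation on almost every horizontal segment is thus at least $2\sqrt2\sin\alpha\ge\alpha$. By (14),
$$2L\,\alpha\log(8/\alpha)\le C\mu(\Omega)\le C\liminf_{\varepsilon\to0}m_\varepsilon/\varepsilon.$$

**Upper bound.** We write down a Read–Shockley wall. Put
$$h=\frac{\tau\varepsilon}{2\sin\alpha},\qquad Y=\{0\}\times h\mathbb Z,\qquad q(x_2)=\operatorname{dist}(x_2,h\mathbb Z).$$
For $x_1>0$ define
$$v(x)=\Big(\Big\lfloor\frac{x_2}h\Big\rfloor-\frac{x_2}h\Big)\Big(1-\frac{x_1}{q(x_2)}\Big)\quad\text{if }x_1<q(x_2),\qquad v(x)=0\quad\text{otherwise}.$$
This function is locally Lipschitz in $\{x_1>0\}$. On the triangles $\{0<x_1<q(x_2)\}$ we have $|\nabla v|\le3/q$ and $\operatorname{dist}(x,Y)\le\sqrt2\,q\le h$. Hence
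$$|\nabla v(x)|\le\frac5{\operatorname{dist}(x,Y)}\,1_{\{\operatorname{dist}(x,Y)\le h\}}. \tag{15}$$

Let $u(x)=R_\alpha x$ for $x_1<0$ and $u(x)=R_{-\alpha}x+\tau\varepsilon\,v(x)e_1$ for $x_1>0$. Let $A=\nabla u$ on each half-plane. The jump of $u$ across the vertical axis is $\tau\varepsilon\lfloor x_2/h\rfloor e_1$. So $\operatorname{Curl}A$ consists of a point mass $\tau\varepsilon e_1$ at each point of $Y$, and all circulations lie in $\tau\varepsilon\mathbb Ze_1$.

Translate the construction vertically, if necessary, so that $Y$ misses $\partial\Omega$. Take $S=(Y\cap\Omega)\cup\{(0,\pm L)\}$. For small $\varepsilon$ the pair $(A,S)$ belongs to $\mathcal P_\varepsilon(\ell)$. We have $\#S\le2L/h+3$, and $\operatorname{dist}(\cdot,S)\le\operatorname{dist}(\cdot,Y)$ in $\Omega$. By (15),
$$\mathcal F_\varepsilon(A,S)\le C\,\#S\;\varepsilon^2\Big(1+\log_+\frac h{\lambda\varepsilon}\Big)\le C(L\alpha\varepsilon+\varepsilon^2)(1+|\log\alpha|).\qquad∎$$

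## 7. The formulation with competitors

The final corollary of [LL] is phrased for a modified sequence that converges on all of $\Omega$. Its energy lower bound is contained in Theorem 2, and the rest is the following statement.

**Corollary 7.** Let $\varepsilon_j\to0$ and $(A_j,S_j)\in\mathcal P_{\varepsilon_j}(\ell)$, with $\sup_j\mathcal F_{\varepsilon_j}(A_j,S_j)/\varepsilon_j<\infty$. For large $j$ there are $(A_j',S_j')\in\mathcal P_{\varepsilon_j}(\ell/2)$ with
$$\mathcal F_{\varepsilon_j}(A_j',S_j')\le16\,\mathcal F_{\varepsilon_j}(A_j,S_j)$$
such that, along a subsequence, $A_j'$ converges in $L^2(\Omega)$ to a microrotation $A$ and
$$|[A]|\,\big|\log|[A]|\big|\,\mathcal H^1\llcorner J_A\le C\mu'.$$
Here $\mu'$ is the weak* limit of
$$\mu_j'=\Big(\frac{\operatorname{dist}^2(A_j',SO(2))}{\tau\varepsilon_j}\,1_\Omega+\frac{1_{S_j'}}{\lambda\varepsilon_j}\Big)dx.$$

*Proof.* Let $A_j'=A_j$ outside $N_j$ and $A_j'(x)=R_{x_1}$ on $N_j$. Let $S_j'=\overline{N_j\cap\Omega}$. The curl of $x\mapsto R_{x_1}$ vanishes nowhere, so $\operatorname{spt}\operatorname{Curl}A_j'=S_j'\cap\Omega$. Outside this set $A_j'=A_j$, so quantization is inherited. The boundary conditions hold with $\ell/2$ once $\lambda\varepsilon_j<\ell/2$.

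A maximal $2\lambda\varepsilon_j$-separated subset of $S_j$ shows that $|B_{2\lambda\varepsilon_j}(S_j)|\le16|N_j|$, which gives the energy bound. Finally, $|N_j|\to0$ and $\mu_j\le C\mu_j'$, so the remaining claims follow from Theorem 1. ∎
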